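\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{H_{\mathfrak m}}

\begin{document}

\title{A short proof of numerical Macaulification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Migliore and Nagel proved that finitely many basic double links turn any homogeneous ideal of codimension at least two into a ``numerically ACM'' ideal, one with the Hilbert function of an arithmetically Cohen-Macaulay subscheme of codimension two. They also proved that the numerically ACM members of a codimension two even liaison class have a Lazarsfeld-Rao structure of their own. We give a short proof of both theorems. Up to a shift, a basic double link adds the indicator function of an interval to the $n$-th difference of the Hilbert function of the ideal, and the ideal is numerically ACM exactly when this difference is positive from the initial degree on. Both theorems follow because, among the positive functions lying above a given one, there is a least.
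\end{abstract}

\maketitle

\section{Introduction}

How much of the geometry of a projective scheme is recorded in its Hilbert function? The property of being arithmetically Cohen-Macaulay (ACM) is not. Harris found two smooth space curves of degree 10 and genus 11 that share a Hilbert function although only one of them is ACM (see \cite[Section 2]{MN}). Other examples, obtained by liaison, are discussed by Cioffi and Di Gennaro \cite{CD}.

Migliore and Nagel \cite{MN} showed that this behavior is widespread. Call an ideal {\em numerically ACM} if it has the Hilbert function of the ideal of a codimension two ACM subscheme. They proved that every homogeneous ideal of codimension at least two becomes numerically ACM after finitely many basic double links \cite[Theorem 4.2]{MN}. They gave two algorithms that achieve this, and showed that the outputs, called {\em numerical Macaulifications}, have the same Hilbert function. They then proved that the set $\cM$ of numerically ACM members of a codimension two even liaison class $\cL$ has the Lazarsfeld-Rao property, and that numerical Macaulification takes minimal elements of $\cL$ to minimal elements of $\cM$ \cite[Theorem 5.9]{MN}. Their arguments follow a sequence of links step by step. For the last theorem, the sequence is put in the normal form of Bolondi and Migliore \cite{BM} and is then reordered by means of an exchange lemma.

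In this note we compare only the two ends of the sequence. For an ideal $I \subset K[x_0,\dots,x_n]$, let $p_I$ be the $n$-th difference of the function $t \mapsto \dim_K [I]_t$. In Section \ref{sec:background} we check that $I$ is numerically ACM exactly when $p_I \geq 1$ from the initial degree on, and that basic double links can only increase $p_I$ once the shift is accounted for. So the best one can hope for is to replace $p_I$ by $\max\{p_I,1\}$ from the initial degree on. In Section \ref{sec:mac} we show that this can be done (Theorem \ref{thm:mac}), and that both algorithms of \cite{MN} do it. In Section \ref{sec:LR} the same inequality gives the Lazarsfeld-Rao property of $\cM$ (Theorem \ref{thm:LR}). No normal form or reordering is needed, and free resolutions appear only when we identify the output of the first algorithm. Section \ref{sec:examples} contains examples. The application to smooth Buchsbaum curves in \cite[Section 6]{MN} is a separate matter, which we do not treat.

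Sections \ref{sec:background} and \ref{sec:mac} are self-contained. Section \ref{sec:LR} uses the classical structure theorem for the whole class $\cL$, which is also the starting point in \cite{MN} and says nothing about numerically ACM schemes.

The tools are not new. Up to a step function, $p_I$ is the postulation character of Martin-Deschamps and Perrin \cite{MDP}. Lemma \ref{lem:positive} is Macaulay's theorem in two variables (cf.\ \cite[Theorem 1.2]{H}). The closest earlier work in method is that of Nollet \cite{No2}, who describes an even liaison class by comparing characters pointwise; see also Zhang \cite{Z}. For unmixed ideals, the formula in Lemma \ref{lem:link} is in \cite[Proposition 3.6]{No2}, and the induction in Proposition \ref{prop:fill} is the one used in \cite[Proposition 3.9]{No2}. The deficit, and the idea of lowering it by links, come from \cite{MN}. What we add is the description \eqref{eq:least} of the numerical Macaulification as a least upper bound, and the deduction of both theorems from it.

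\section{Background} \label{sec:background}

Let $R = K[x_0,\dots,x_n]$, where $K$ is an infinite field and $n \geq 2$, and let $\mathfrak m = (x_0,\dots,x_n)$. An {\em ideal} of $R$ will always be proper, homogeneous, and of codimension at least two. Its initial degree is denoted by $\alpha(I)$.

Functions $\ZZ \to \ZZ$ are compared pointwise. We write $\Delta f(t) = f(t) - f(t-1)$, and $|f| = \sum_t f(t)$ when $f \geq 0$ has finite support. The indicator function of the set of integers $t$ with $a \leq t < b$ is $\chi_{[a,b)}$.

For a finitely generated graded $R$-module $M$, put
\[
p_M(t) = \Delta^n \dim_K [M]_t .
\]
This function determines the Hilbert function of $M$ and is additive on short exact sequences. We have $p_{M(h)}(t) = p_M(t+h)$ and $p_R = \chi_{[0,\infty)}$.

For an ideal $I$, the {\em $h$-vector} $v_I(t) = \Delta^{n-1} \dim_K [R/I]_t$ has finite support, because $\dim R/I \leq n-1$. Since $p_I = p_R - \Delta v_I$, we get, with $\alpha = \alpha(I)$,
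\begin{equation} \label{eq:shape}
p_I(t) = 0 \ \text{ for } t < \alpha, \qquad p_I(\alpha) = \dim_K [I]_\alpha \geq 1, \qquad p_I(t) = 1 \ \text{ for } t \gg 0 .
\end{equation}

\begin{defn}
A function $q : \ZZ \to \ZZ$ is {\em positive} if $q(t) = 1$ for $t \gg 0$ and there is an integer $\beta$ such that $q(t) = 0$ for $t < \beta$ and $q(t) \geq 1$ for $t \geq \beta$.
\end{defn}

Note that a translate of a positive function is positive.

\begin{lem} \label{lem:positive}
An ideal $I$ is numerically ACM if and only if $p_I$ is positive.
\end{lem}

\begin{proof}
Let $g(t) = \sum_{s \leq t} p_I(s)$, so that $g(t) = t+1-v_I(t)$ for $t \geq 0$. Then $I$ is numerically ACM if and only if $g(t) = \dim_K [\mathfrak b]_t$ for some homogeneous ideal $\mathfrak b$ of $K[x_0,x_1]$. Indeed, in one direction we reduce the coordinate ring of an ACM subscheme modulo $n-1$ general linear forms, and in the other we take the subscheme defined by $\mathfrak b R$.

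Suppose that $\mathfrak b$ exists, and let $t \geq \alpha(I)$. Then $[\mathfrak b]_t \neq 0$. The subspaces $x_0 [\mathfrak b]_t$ and $x_1 [\mathfrak b]_t$ of $[\mathfrak b]_{t+1}$ are distinct, as one sees from the highest power of $x_0$ that divides a non-zero element. Hence $p_I(t+1) = g(t+1) - g(t) \geq 1$, and $p_I$ is positive by \eqref{eq:shape}.

Conversely, let $p_I$ be positive. From degree $\alpha(I)$ on, $v_I$ is non-increasing and eventually zero, so $0 \leq g(t) \leq t+1$ for all $t \geq 0$. Moreover $g(t+1) > g(t)$ whenever $g(t) > 0$. Therefore the monomials $x_0^{t-i} x_1^i$ with $0 \leq i < g(t)$ span an ideal $\mathfrak b$ as required.
\end{proof}

\begin{defn}
Let $0 \neq F \in [I]_d$, and let $G$ be a form of degree $a \geq 1$ that is coprime to $F$. Then $J = G \cdot I + (F)$ is a {\em basic double link} of $I$, or simply a {\em link}, of {\em type} $(d,a)$ and {\em height} $a$. A {\em chain} is a finite, possibly empty, sequence of successive links. Its height is the sum of their heights.
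\end{defn}

A link of type $(d,a)$ exists exactly when $d \geq \alpha(I)$, and then $G$ may be taken general. The ideal $J$ has codimension two: it lies in $(F,G)$, and a prime that contains it contains $I$ or $(F,G)$.

\begin{lem} \label{lem:link}
If $J$ is a link of $I$ of type $(d,a)$, then
\[
p_{J(a)} = p_I + \chi_{[d-a,\,d)} ,
\]
and $\HH^i(R/J) \cong \HH^i(R/I)(-a)$ for $i \leq n-2$. If $I$ is numerically ACM, then so is $J$.
\end{lem}

\begin{proof}
Since $F \in I$ is coprime to $G$, we have $G \cdot I \cap (F) = (FG)$. This gives an exact sequence
\[
0 \to R(-d) \to I \oplus R(a-d) \to J(a) \to 0 .
\]
The formula follows by additivity, and the isomorphisms follow because $\HH^j(R) = 0$ for $j \leq n$. Finally, $d \geq \alpha(I)$, so $[d-a,d) \cup [\alpha(I),\infty)$ is a half-line. Thus $p_{J(a)}$ is positive if $p_I$ is.
\end{proof}

Applying the formula repeatedly, we see that any chain of height $h$ from $I$ to $J$ satisfies
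\begin{equation} \label{eq:chain}
p_{J(h)} \geq p_I \qquad \text{and} \qquad |p_{J(h)} - p_I| = h .
\end{equation}

\section{Numerical Macaulification} \label{sec:mac}

\begin{defn}
For an ideal $I$, set
\[
\bar p_I(t) =
\begin{cases}
0 & \text{if } t < \alpha(I), \\
\max\{p_I(t), 1\} & \text{if } t \geq \alpha(I).
\end{cases}
\]
The {\em deficit} of $I$ is $\delta(I) = |\bar p_I - p_I|$.
\end{defn}

By Lemma \ref{lem:positive}, $I$ is numerically ACM if and only if $\delta(I) = 0$. A positive function $q \geq p_I$ is non-zero at $\alpha(I)$, and hence is at least $1$ from there on. In other words,
\begin{equation} \label{eq:least}
\text{\em $\bar p_I$ is the least positive function that is $\geq p_I$.}
\end{equation}

Part (a) of the next result gives \cite[Theorem 4.2]{MN}.

\begin{thm} \label{thm:mac}
Let $I \subset R$ be a homogeneous ideal of codimension at least two.
\begin{itemize}
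\item[(a)] Some chain of $\delta(I)$ basic double links of height one leads from $I$ to a numerically ACM ideal.
\item[(b)] If a chain of height $h$ leads from $I$ to a numerically ACM ideal $J$, then $h \geq \delta(I)$, with equality if and only if $p_{J(h)} = \bar p_I$.
\end{itemize}
\end{thm}

We first show that every positive function above $p_I$ can be reached.

\begin{prop} \label{prop:fill}
Let $q \geq p_I$ be a positive function, and let $h = |q - p_I|$. Then some chain of $h$ links of height one leads from $I$ to an ideal $J$ with $p_{J(h)} = q$.
\end{prop}

\begin{proof}
The number $h$ is finite by \eqref{eq:shape}. We use induction on $h$, the case $h = 0$ being trivial. Let $t$ be the largest integer with $q(t) > p_I(t)$. Then $t+1 \geq \alpha(I)$. For otherwise $q(t) > p_I(t) = 0$ and $q(t+1) = p_I(t+1) = 0$, contrary to the positivity of $q$.

So $I$ has a link $I'$ of type $(t+1,1)$. By Lemma \ref{lem:link}, $p_{I'(1)}$ is obtained from $p_I$ by adding $1$ at $t$. Hence $p_{I'(1)} \leq q$ and $|q - p_{I'(1)}| = h-1$. Now apply the induction hypothesis to $I'$ and the function $s \mapsto q(s-1)$.
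\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mac}]
For (a), take $q = \bar p_I$ in Proposition \ref{prop:fill} and use Lemma \ref{lem:positive}. In (b), the function $p_{J(h)}$ is positive, so $p_{J(h)} \geq \bar p_I$ by \eqref{eq:chain} and \eqref{eq:least}. Hence $h = |p_{J(h)} - p_I| = |p_{J(h)} - \bar p_I| + \delta(I)$.
\end{proof}

\begin{defn} \label{def:mac}
A {\em numerical Macaulification} of $I$ is a numerically ACM ideal obtained from $I$ by a chain of height $\delta(I)$.
\end{defn}

By Theorem \ref{thm:mac}(b), all numerical Macaulifications $J$ of $I$ have the same Hilbert function. By Lemma \ref{lem:link}, they all satisfy $\HH^i(R/J) \cong \HH^i(R/I)(-\delta(I))$ for $i \leq n-2$.

In \cite{MN} the term refers to the output of either of two algorithms. We recall them and check that Definition \ref{def:mac} covers both. With the preceding paragraph, this also recovers the comparison of the algorithms in \cite[Proposition 4.9]{MN}.

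\begin{alg}[{\cite[Algorithms 4.3 and 4.6]{MN}}] \label{alg}
Choose one of the following steps. Repeat it, each time on the ideal just obtained, until no index $i$ qualifies.
\begin{itemize}
\item[(A)] List, with multiplicity, the degrees of the generators of the free modules in the minimal free resolution of $R/I$. Use one list for the homological degrees $1,3,\dots$ and another for $2,4,\dots$, and cancel entries common to the two lists in pairs. Call the resulting lists $r_0 \leq r_1 \leq \dots \leq r_m$ and $s_1 \leq \dots \leq s_m$. For the least $i \geq 1$ with $s_i < r_i$, perform a link of type $(r_i, r_i - s_i)$.
\item[(B)] For the least $i \geq 0$ with $v_I(i) \leq i$ and $v_I(i) < v_I(i+1)$, perform a link of type $(i+2,1)$.
\end{itemize}
\end{alg}

\begin{prop} \label{prop:alg}
Both algorithms terminate in a numerical Macaulification of $I$.
\end{prop}

\begin{proof}
Let $D = \{ t \geq \alpha(I) \mid p_I(t) \leq 0 \}$, which is empty exactly when $\delta(I) = 0$. If $[d-a,d) \subset D$, then a link of type $(d,a)$ exists, and by Lemma \ref{lem:link} it lowers the deficit by exactly $a$. So it suffices to check that each step prescribes only such links, and that it prescribes one whenever $D \neq \emptyset$.

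For (A), additivity gives $p_I(t) = \#\{ j \mid r_j \leq t \} - \#\{ i \mid s_i \leq t \}$. The lists are disjoint, so \eqref{eq:shape} shows that their smallest entry is $r_0 = \alpha(I)$. Hence $t \in D$ if and only if $s_i \leq t < r_i$ for some $i \geq 1$. That is, $D$ is the union of the intervals $[s_i, r_i)$.

For (B), the two conditions on $i$ say that $\sum_{s \leq i} p_I(s) \geq 1$ and $p_I(i+1) \leq 0$. They imply that $i+1 \in D$, and they hold when $i+1 = \min D$.
\end{proof}

\section{The Lazarsfeld-Rao property} \label{sec:LR}

Let $\cL$ be an even liaison class of unmixed codimension two subschemes of $\PP^n$, and let $\cM \subset \cL$ be the set of its numerically ACM members. If $\cL$ is the class of ACM subschemes, then $\cM = \cL$ and there is nothing new to prove, so we exclude this case.

The modules $H^i_*(\mathcal I_X)$, $1 \leq i \leq n-2$, are then not all zero, and they are independent of $X \in \cL$ up to a common shift. There is a leftmost shift. We write $\cL^h$ for the set of members whose modules lie $h$ places to the right of it, so that $\cL = \bigcup_{h \geq 0} \cL^h$. By a {\em deformation} we mean a flat deformation through members of one $\cL^h$ along which all the dimensions $h^i(\mathcal I_X(t))$ are constant. In particular, a deformation preserves the Hilbert function. We use the following known facts.

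\begin{thm} \label{thm:known}
Let $\cL$ be as above.
\begin{itemize}
\item[(i)] A basic double link of height $a$ of the ideal of a member of $\cL^h$ is the saturated ideal of a member of $\cL^{h+a}$.
\item[(ii)] If $X_0 \in \cL^0$ and $X \in \cL^h$, then $X$ is a deformation of a scheme obtained from $X_0$ by a chain of height $h$.
\item[(iii)] Two members of $\cL^h$ with the same Hilbert function are deformations of each other.
\end{itemize}
\end{thm}

Part (i) goes back to \cite{LR}; see also \cite[Definition 1.13 and Proposition 3.6]{No2}. Part (ii) is the Lazarsfeld-Rao property of $\cL$, proved in \cite{BBM, MDP} for locally Cohen-Macaulay schemes and in \cite{Na, No1} in general. Part (iii) is due to Bolondi and Migliore \cite{BM} in the locally Cohen-Macaulay case. For unmixed schemes it is the case of height zero of \cite[Theorem 3.8]{No2}.

We can now prove \cite[Theorem 5.9]{MN}.

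\begin{thm} \label{thm:LR}
The members of $\cL^0$ all have the same deficit $\delta$. Put $\cM^k = \cM \cap \cL^{\delta+k}$. Then $\cM = \bigcup_{k \geq 0} \cM^k$, and the following hold.
\begin{itemize}
\item[(a)] Every numerical Macaulification of a member of $\cL^0$ lies in $\cM^0$. In particular, $\cM^0$ is not empty.
\item[(b)] Any two members of $\cM^0$ are joined by a deformation through members of $\cM^0$.
\item[(c)] If $Y \in \cM^0$ and $X \in \cM^k$, then there is a chain of basic double links $Y = Y_0, Y_1, \dots, Y_k$ with $Y_j \in \cM^j$ such that $X$ is a deformation of $Y_k$ through members of $\cM^k$.
\end{itemize}
\end{thm}

\begin{proof}
For $X \in \cL^h$, write $p_X = p_{I_X(h)}$. Fix $X_0 \in \cL^0$, and let $p = p_{I_{X_0}}$, $\bar p = \bar p_{I_{X_0}}$ and $\delta = |\bar p - p|$. By Theorem \ref{thm:known}(ii) and \eqref{eq:chain}, every $X \in \cL^h$ satisfies $p_X \geq p$ and $|p_X - p| = h$. Taking $h = 0$, we see that $p$, and hence $\delta$, does not depend on $X_0$. If $X$ is numerically ACM, then $p_X$ is positive, so \eqref{eq:least} gives
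\begin{equation} \label{eq:above}
p_X \geq \bar p \qquad \text{and} \qquad |p_X - \bar p| = h - \delta .
\end{equation}
Thus $h \geq \delta$, which shows that $\cM = \bigcup_{k \geq 0} \cM^k$. It also shows that $p_Y = \bar p$ for every $Y \in \cM^0$.

Part (a) follows from Theorem \ref{thm:known}(i) and Theorem \ref{thm:mac}(a). Part (b) follows from Theorem \ref{thm:known}(iii), since a deformation preserves the Hilbert function and therefore stays in $\cM$.

In (c), we have $p_X \geq p_Y$ and $|p_X - p_Y| = k$ by \eqref{eq:above}. Apply Proposition \ref{prop:fill} to $I_Y$ and the positive function $t \mapsto p_X(t-\delta)$. We obtain a chain $Y = Y_0, \dots, Y_k$ of links of height one with $p_{Y_k} = p_X$. Here $Y_j \in \cM^j$ by Theorem \ref{thm:known}(i) and Lemma \ref{lem:link}. So $Y_k$ and $X$ lie in $\cL^{\delta+k}$ and have the same Hilbert function. By Theorem \ref{thm:known}(iii) they are joined by a deformation, which again stays in $\cM$.
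\end{proof}

\section{Examples} \label{sec:examples}

In the examples we list the values of a function starting from its first non-zero value.

\begin{example}
The union of two skew lines in $\PP^3$ is minimal in its even liaison class and has $h$-vector $(1,2,-1)$. Starting in degree $2$,
\[
p = (4,0,1,1,\dots) \qquad \text{and} \qquad \bar p = (4,1,1,1,\dots).
\]
So $\delta = 1$, and one link of type $(4,1)$ gives a curve $Y \in \cM^0$ with $h$-vector $(1,2,3)$. Harris's non-ACM curve $X$ lies in $\cL^2$ and has $h$-vector $(1,2,3,4)$. Thus $p_X = (5,1,1,\dots)$, again starting in degree $2$. By the proof of Theorem \ref{thm:LR}, $X$ is a deformation of a link of $Y$ of type $(4,1)$.
\end{example}

\begin{example} \label{ex:big}
The curve in \cite[Example 7.1]{MN} has $h$-vector
\[
(1,2,3,4,5,6,7,8,5,1,4,4,-1,-6,-3).
\]
Starting in degree $8$, its ideal $I$ has
\[
p_I = (4,5,-2,1,6,6,-2,-2,1,\dots), \qquad \bar p_I = (4,5,1,1,6,6,1,1,1,\dots).
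\]
We must add $3$ in each of the degrees $10$, $14$ and $15$, so $\delta(I) = 9$. Step (B) adds these nine units one at a time, from left to right. Step (A) adds $\chi_{[10,11)}$ three times and then $\chi_{[14,16)}$ three times. Either way, the resulting $h$-vector can be read off from $\bar p_I$. It is $(1,2,\dots,17,14,10,10,10,5)$.
\end{example}

\begin{rem}
Theorem \ref{thm:mac} determines the least total height of a chain that makes $I$ numerically ACM. The least {\em number} of links in such a chain is
\[
\mu = \max_t \, \bigl( \bar p_I(t) - p_I(t) \bigr).
\]
Indeed, each link adds at most $1$ in any degree, so at least $\mu$ links are needed by \eqref{eq:least}. Conversely, choose $a \geq 1$ with $p_I(t) \geq 1$ for all $t \geq \alpha + a$, where $\alpha = \alpha(I)$. By Lemma \ref{lem:link}, successive links of types $(\alpha + ja, a)$, $j = 1, \dots, \mu$, exist and together add $\mu \chi_{[\alpha, \alpha+a)}$ to $p_I$. The result is positive. In Example \ref{ex:big}, three links therefore suffice, while the two algorithms use six and nine.
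\end{rem}

\end{document}
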